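\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\res}{\mathbin{\vrule height 1.4ex depth 0pt width 0.1ex
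  \vrule height 0.1ex depth 0pt width 1.1ex}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title{Plane waves and Weyl's law\\ on $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the necessary and sufficient condition of Ambrosio,
Honda and Tewodrose for Weyl's law on compact $\RCD^*(K,N)$ spaces. The
eigenvalues are counted directly, by Plancherel's theorem in bi-Lipschitz
charts. The argument needs no heat kernel, no stability result under measured
Gromov--Hausdorff convergence and no Tauberian theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Weyl's law, which goes back to \cite{Weyl}, says that to leading order the high
eigenvalues of the Laplacian depend only on dimension and volume. On a closed
$n$-dimensional Riemannian manifold $M$, the number $N_M(\lambda)$ of eigenvalues
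not exceeding $\lambda$ satisfies
\[
\lim_{\lambda\to+\infty}\frac{N_M(\lambda)}{\lambda^{n/2}}
=\frac{\omega_n}{(2\pi)^n}\haus^n(M),
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$ and $\haus^n$ is the
Hausdorff measure. Ding \cite{Ding} extended this formula to noncollapsed Ricci
limit spaces. For $\RCD^*(K,N)$ spaces, which have Ricci curvature at least $K$
and dimension at most $N$ in a synthetic sense, the question was taken up
independently by Ambrosio, Honda and Tewodrose \cite{AHT} and, for Dirichlet
eigenvalues, by Zhang and Zhu \cite{ZZ}.

Let $(X,\dist,\meas)$ be a compact $\RCD^*(K,N)$ space with $1<N<\infty$. Let $k$
be the largest integer for which the $k$-dimensional regular set $\Reg_k$ has
positive measure, and let $\Reg_k^*$ consist of the points of $\Reg_k$ at which
$\meas(B_r(x))/r^k$ has a positive and finite limit as $r\to0^+$. The main result
of \cite{AHT} states that $r^k/\meas(B_r(x))$ has a finite limit for
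$\meas$-a.e.\ $x\in X$, and that
\begin{equation}\label{eq:criterion}
\lim_{r\to0^+}\int_X\frac{r^k}{\meas(B_r(x))}\di\meas(x)
=\int_X\lim_{r\to0^+}\frac{r^k}{\meas(B_r(x))}\di\meas(x)<+\infty
\end{equation}
is equivalent to
\begin{equation}\label{eq:weyl}
\lim_{\lambda\to+\infty}\frac{N_X(\lambda)}{\lambda^{k/2}}
=\frac{\omega_k}{(2\pi)^k}\haus^k(\Reg_k^*)<+\infty .
\end{equation}
Iwahashi, Kitabeppu and Yonekura \cite{IKY} showed that \eqref{eq:criterion}
always holds when $k=1$, while Dai, Honda, Pan and Wei \cite{DHPW} constructed
spaces with $k=2$ on which it fails.

The purpose of this paper is to give a simpler proof of this result in its full
generality (Proposition~\ref{prop:density} and Theorem~\ref{thm:weyl}). The
earlier proofs of Weyl's law in this setting that we know of all pass through the
convergence of heat kernels on varying spaces. In \cite{AHT} that convergence is
deduced from the stability of the heat flow \cite{GMS} and from the Gaussian and
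gradient bounds of \cite{JLZ}. It is then applied to blow-ups, and Karamata's
theorem leads back from the heat trace to $N_X$. We use none of these steps. We
keep only the doubling and Poincar\'e inequalities, Cheeger's theorem on the slope
of Lipschitz functions, and the rectifiability of $(X,\dist,\meas)$, all of which
the earlier proof also relies on. The convergence of heat kernels, which has
other uses, is not reproved here.

Our method is the following. Let $P_h$ be the spectral projection of $-\Delta$
onto $[0,h^{-2}]$, and let $u:A\to\R^k$ be an almost isometric chart on a Borel
set $A$. For a suitable weight $w$ on $A$, Plancherel's theorem gives the exact
formula
\[
h^k\sum_{\lambda_j\le h^{-2}}\int_A\varphi_j^2\di\meas
=\frac1{(2\pi)^k}\int_{\R^k}\bigl\|P_h(w\,e^{\ii\xi\cdot u/h})\bigr\|^2\di\xi ,
\]
where $\varphi_j$ are the eigenfunctions. An elementary resolvent computation
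shows that, as $h\to0^+$, the plane wave $w\,e^{\ii\xi\cdot u/h}$ concentrates at
energy about $|\xi|^2/h^2$, however rough $A$ and $w$ may be. Fatou's lemma then
gives the lower bound in \eqref{eq:weyl}, with no assumption. For the upper bound
we control the large values of $\xi$ by the Poincar\'e inequality, and we show that
\eqref{eq:criterion} is exactly what makes the rest of $X$ negligible.

Testing eigenfunctions against plane waves is an old idea in Euclidean domains,
due to Berezin \cite{Berezin}, Li and Yau \cite{LY} and Kr\"oger \cite{Kroger}.
Related proofs of Weyl's law by coherent states can be found in
\cite{Geisinger,Frank}. What we add is that plane waves suffice in merely
measurable charts of a metric measure space. Lemma~\ref{lem:comparison} is a
localized form of the classical covering estimates for eigenvalues, for which see
\cite{HKP,Pesenson}.

Section~\ref{sec:prelim} lists the results that we quote.
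Section~\ref{sec:waves} is about plane waves. In Section~\ref{sec:weyl} we study
the density of $\meas$, obtain a weak form of Weyl's law, and prove the criterion.

\section{Notation and background on compact $\RCD^*(K,N)$ spaces}
\label{sec:prelim}

Throughout, $(X,\dist,\meas)$ is a compact $\RCD^*(K,N)$ space with $K\in\R$ and
$N\in(1,+\infty)$; see \cite{EKS,AHT} for the definition. As usual, we replace
$X$ by the support of $\meas$ and assume that it is not a single point. Balls are
open, and $\haus^\ell$ is normalized so as to agree with the Lebesgue measure
$\leb^\ell$ on $\R^\ell$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for
the norm and scalar product of $L^2=L^2(X,\meas)$. The letter $C$ denotes
constants that depend only on the space.

The Sobolev space $H^{1,2}=H^{1,2}(X,\dist,\meas)$ is a Hilbert space containing
the Lipschitz functions. Its carr\'e du champ $\Gamma$ is a nonnegative symmetric
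bilinear map with values in $L^1$. It obeys the Leibniz and chain rules, and
$\Gamma(f):=\Gamma(f,f)$ vanishes a.e.\ on $\{f=0\}$; see \cite{AGS1,AGS2}. The
operator $-\Delta$ is the self-adjoint operator associated with the closed form
$\En(f):=\int_X\Gamma(f)\di\meas$.

\begin{theorem}[Doubling, Poincar\'e inequality and slope]\label{thm:PI}
There are constants $C_D,\tau\ge1$ and $C$ such that, for all $x\in X$, $r>0$
and $f\in H^{1,2}$,
\begin{gather}
\meas(B_{2r}(x))\le C_D\,\meas(B_r(x)),\label{eq:doubling}\\
\int_{B_r(x)}|f-f_{B_r(x)}|^2\di\meas\le Cr^2\int_{B_{\tau r}(x)}\Gamma(f)\di\meas,
\label{eq:poincare}
\end{gather}
where $f_B$ is the mean of $f$ on $B$. For every Lipschitz function $v:X\to\R$,
\begin{equation}\label{eq:slope}
\Gamma(v)=(\lip v)^2\quad\text{$\meas$-a.e.},\qquad\text{where}\quad
\lip v(x):=\limsup_{y\to x}\frac{|v(y)-v(x)|}{\dist(x,y)} .
\end{equation}
\end{theorem}

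For \eqref{eq:doubling} see \cite{BS}, for \eqref{eq:poincare} see \cite{Rajala}
together with \cite[Theorem~5.1]{HK}, and for \eqref{eq:slope} see
\cite[Theorem~6.1]{Cheeger} together with \cite{AGS1}. By \eqref{eq:doubling},
Lebesgue's differentiation theorem holds in $X$ \cite[Theorem~1.8]{Heinonen}. By
\eqref{eq:doubling} and \eqref{eq:poincare}, $H^{1,2}$ embeds compactly in $L^2$
\cite[Section~8]{HK}. Hence $L^2$ has an orthonormal basis of real eigenfunctions
$\varphi_j$ of $-\Delta$, with eigenvalues $\lambda_j\to+\infty$. We set
$N_X(\lambda):=\#\{j:\lambda_j\le\lambda\}$ and, for $h>0$,
\[
I_h:=\{j:\ \lambda_j\le h^{-2}\},\qquad
P_hf:=\sum_{j\in I_h}\langle f,\varphi_j\rangle\varphi_j .
\]

The regular set $\Reg_\ell$ is the Borel set of points at which the only measured
tangent cone is $\R^\ell$, with a multiple of $\leb^\ell$. From now on $k$ is the
largest integer with $\meas(\Reg_k)>0$.

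\begin{theorem}[Rectifiability]\label{thm:rect}
The sets $\Reg_\ell$, $1\le\ell\le N$, cover $\meas$-almost all of $X$, and
$\meas\res\Reg_\ell\ll\haus^\ell$. For every $L>1$, $\meas$-almost all of
$\Reg_\ell$ is covered by countably many Borel sets that are $L$-bi-Lipschitz to
subsets of $\R^\ell$.
\end{theorem}

The covering statements are due to Mondino and Naber \cite{MN}. For the absolute
continuity see \cite{KM,GP,DMR}.

\begin{definition}[Charts]
An \emph{$L$-chart of dimension $\ell$} is a triple $(A,u,w)$, where $A\subset X$
is Borel, $u:A\to\R^\ell$ satisfies
$L^{-1}\dist(x,y)\le|u(x)-u(y)|\le L\,\dist(x,y)$, and $w:A\to(0,+\infty)$ is a
Borel function with
\begin{equation}\label{eq:weight}
u_\sharp(w^2\,\meas\res A)=\leb^\ell\res u(A).
\end{equation}
We extend $w$ by zero, so that $\|w\|^2=\leb^\ell(u(A))<+\infty$.
\end{definition}

For every $L>1$, any Borel subset of $\Reg_\ell$ is, up to an $\meas$-null set, a
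countable disjoint union of $L$-charts of dimension $\ell$. Indeed, intersect it
with the sets of Theorem~\ref{thm:rect} and make the pieces disjoint. On each
piece $A$ the measure $u_\sharp(\meas\res A)$ has a density $\vartheta$ with
respect to $\leb^\ell$. Discard the $\meas$-null set $\{\vartheta\circ u=0\}$ and
put $w:=(\vartheta\circ u)^{-1/2}$.

The Poincar\'e inequality will be used in the following well-known form.

\begin{lemma}\label{lem:osc}
For $f\in H^{1,2}$ and $r>0$, the function
\[
D_rf(x):=\frac1{\meas(B_r(x))}\int_{B_r(x)}|f(x)-f(y)|^2\di\meas(y)
\]
satisfies $\int_XD_rf\di\meas\le Cr^2\En(f)$. In particular,
\begin{equation}\label{eq:osc}
\sum_{j\in I_h}\int_XD_r\varphi_j\di\meas\le C\,\frac{r^2}{h^2}\,N_X(h^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{x_\alpha\}$ be a maximal $r$-separated set and $B_\alpha:=B_{2r}(x_\alpha)$.
If $x\in B_r(x_\alpha)$, then $B_r(x)\subset B_\alpha\subset B_{4r}(x)$. So
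\eqref{eq:doubling} and \eqref{eq:poincare} give
\[
\int_{B_r(x_\alpha)}D_rf\di\meas
\le\frac{C_D^2}{\meas(B_\alpha)}\int_{B_\alpha}\int_{B_\alpha}
|f(x)-f(y)|^2\di\meas(y)\di\meas(x)
\le Cr^2\int_{B_{2\tau r}(x_\alpha)}\Gamma(f)\di\meas .
\]
The balls $B_r(x_\alpha)$ cover $X$ and, by \eqref{eq:doubling}, the balls
$B_{2\tau r}(x_\alpha)$ have bounded overlap. It remains to sum over $\alpha$.
\end{proof}

\section{Spectral concentration of plane waves}\label{sec:waves}

In this section functions may be complex valued, and $\Gamma$ is extended
bilinearly over $\mathbb{C}$.

\begin{theorem}[Energy of a plane wave]\label{thm:wave}
Let $v:X\to\R$ be Lipschitz, let $f\in L^2$ and let $b\ge0$.
\begin{enumerate}
\item[(1)] If $\Gamma(v)\le b<1$ a.e.\ on $\{f\ne0\}$, then
$\|P_h(fe^{\ii v/h})\|\to\|f\|$ as $h\to0^+$.
\item[(2)] If $\Gamma(v)\ge b>1$ a.e.\ on $\{f\ne0\}$, then
$\|P_h(fe^{\ii v/h})\|\to0$ as $h\to0^+$.
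\end{enumerate}
\end{theorem}

\begin{proof}
Put $a:=\Gamma(v)\in L^\infty$. Multiplication by $e^{\ii v/h}$ is a unitary
operator $U_h$ that maps $H^{1,2}$ onto itself. We claim that the self-adjoint
operators $G_h:=U_h^{-1}(1-h^2\Delta)^{-1}U_h$, whose spectrum lies in $[0,1]$,
converge strongly to multiplication by $(1+a)^{-1}$.

For $g,\psi\in H^{1,2}$, the Leibniz and chain rules give
\[
q_h(g,\psi):=h^2\int_X\Gamma(U_hg,\overline{U_h\psi})\di\meas
=\int_X\Bigl(h^2\Gamma(g,\bar\psi)+ag\bar\psi
+\ii h\,g\,\Gamma(v,\bar\psi)-\ii h\,\bar\psi\,\Gamma(v,g)\Bigr)\di\meas .
\]
In particular $q_h(\psi,\psi)\ge0$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:coercive}
h^2\int_X\Gamma(\psi,\bar\psi)\di\meas\le2q_h(\psi,\psi)+2\|a\|_\infty\|\psi\|^2 .
\end{equation}
The definition of $G_h$ means that
$\langle G_hF,\psi\rangle+q_h(G_hF,\psi)=\langle F,\psi\rangle$ for all $F\in L^2$
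and $\psi\in H^{1,2}$. Fix $g\in H^{1,2}$ and use this with $F=(1+a)g$ and
$\psi=z_h:=G_hF-g$. Writing $\zeta_h:=hz_h$, we find
\begin{equation}\label{eq:error}
\begin{aligned}
\|z_h\|^2+q_h(z_h,z_h)&=\langle ag,z_h\rangle-q_h(g,z_h)\\
&=-h\int_X\Gamma(g,\bar\zeta_h)\di\meas
-\ii\int_X\bigl(g\,\Gamma(v,\bar\zeta_h)-\bar\zeta_h\,\Gamma(v,g)\bigr)\di\meas .
\end{aligned}
\end{equation}
The last two integrals are fixed bounded antilinear functionals of
$\zeta_h\in H^{1,2}$. For $h\le1$, the left side of \eqref{eq:error} is at least a
fixed positive multiple of $\|\zeta_h\|_{H^{1,2}}^2$, by \eqref{eq:coercive}. Hence
$\zeta_h$ is bounded in $H^{1,2}$, and then $z_h$ is bounded in $L^2$. It follows
that $\zeta_h\to0$ in $L^2$, and so weakly in $H^{1,2}$. Now \eqref{eq:error} gives
$\|z_h\|\to0$, that is, $G_hF\to(1+a)^{-1}F$. The functions $F=(1+a)g$ are dense in
$L^2$ and $\|G_h\|\le1$, so the claim is proved.

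By polynomial approximation, $\chi(G_h)f\to\chi\bigl((1+a)^{-1}\bigr)f$ for every
continuous $\chi:[0,1]\to[0,1]$. Moreover $U_h^{-1}P_hU_h=1_{[1/2,1]}(G_h)$. In case
(1), take $\chi\le1_{[1/2,1]}$ equal to $1$ on $[(1+b)^{-1},1]$. Then
$\|f\|\ge\|P_hU_hf\|\ge\|\chi(G_h)f\|\to\|f\|$. In case (2), take
$\chi\ge1_{[1/2,1]}$ vanishing on $[0,(1+b)^{-1}]$. Then
$\|P_hU_hf\|\le\|\chi(G_h)f\|\to0$.
\end{proof}

Let $(A,u,w)$ be an $L$-chart of dimension $k$. For $f\in L^2$ define
$Tf:=(f/w)\circ u^{-1}$ on $u(A)$, and $Tf:=0$ on the rest of $\R^k$. By
\eqref{eq:weight},
\[
\|Tf\|_{L^2(\R^k)}^2=\int_A|f|^2\di\meas,\qquad
\widehat{Tf}(\xi):=\int_{\R^k}Tf(z)\,e^{-\ii\xi\cdot z}\di z
=\langle f,w\,e^{\ii\xi\cdot u}\rangle .
\]
Therefore
\begin{equation}\label{eq:sigma}
\sigma_h(\xi):=\sum_{j\in I_h}\bigl|\widehat{T\varphi_j}(\xi/h)\bigr|^2
=\bigl\|P_h(w\,e^{\ii\xi\cdot u/h})\bigr\|^2\le\|w\|^2 .
\end{equation}

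\begin{corollary}[Plane waves in a chart]\label{cor:chart}
As $h\to0^+$, we have $\sigma_h(\xi)\to\|w\|^2$ if $|\xi|<1/L$, and
$\sigma_h(\xi)\to0$ if $|\xi|>L$.
\end{corollary}

\begin{proof}
Extend $\xi\cdot u$ to an $L|\xi|$-Lipschitz function $v$ on $X$. For
$\meas$-a.e.\ $x\in A$, the point $u(x)$ is a Lebesgue density point of $u(A)$. For
such $x$ and $\xi\neq0$ there are points $y_n\in A\setminus\{x\}$ tending to $x$ such
that the direction of $u(y_n)-u(x)$ tends to that of $\xi$. Since
$\dist(x,y_n)\le L|u(y_n)-u(x)|$, this gives $\lip v(x)\ge|\xi|/L$. By
\eqref{eq:slope}, $L^{-2}|\xi|^2\le\Gamma(v)\le L^2|\xi|^2$ a.e.\ on $A$, and
Theorem~\ref{thm:wave} applies with $f=w$.
\end{proof}

\section{Weyl's law}\label{sec:weyl}

We shall compare the two functions
\[
\rho_r(x):=\frac{r^k}{\meas(B_r(x))},\qquad
e_h(x):=h^k\sum_{j\in I_h}\varphi_j(x)^2 .
\]
We also set
\begin{gather*}
n_h:=\int_Xe_h\di\meas=h^kN_X(h^{-2}),\qquad c_k:=\frac{\omega_k}{(2\pi)^k},\\
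\Reg_\ell^*:=\Bigl\{x\in\Reg_\ell:\ \lim_{r\to0^+}\frac{\meas(B_r(x))}{r^\ell}
\text{ exists in }(0,+\infty)\Bigr\},\qquad\mu:=\haus^k\res\Reg_k^* .
\end{gather*}
In this notation \eqref{eq:weyl} reads $n_h\to c_k\,\mu(X)<+\infty$. Finally, the
closed sets
\[
X_M:=\{x\in X:\ \rho_r(x)\le M\text{ for all }r\in(0,1]\},\qquad M=1,2,\dots,
\]
increase with $M$, and their union contains every point at which $\rho_r$ has a
finite limit.

If $(A,u,w)$ is an $L$-chart contained in $\Reg_k^*$, then, $u$ being
$L$-bi-Lipschitz,
\begin{equation}\label{eq:volume}
L^{-k}\mu(A)\le\leb^k(u(A))=\|w\|^2\le L^k\mu(A).
\end{equation}
Our first statement is contained in \cite[Theorem~4.1]{AHT}. We include a proof.

\begin{proposition}[Density of the measure]\label{prop:density}
We have $\meas(\Reg_\ell\setminus\Reg_\ell^*)=0$ for every $\ell$. The limit
$\rho:=\lim_{r\to0^+}\rho_r$ exists and is finite $\meas$-a.e., and
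$\mu=\omega_k\,\rho\,\meas$.
\end{proposition}

\begin{proof}
Let $(A,u,w)$ be an $L$-chart of dimension $\ell$. For $x\in A$,
\[
u^{-1}\bigl(B_{r/L}(u(x))\bigr)\subset A\cap B_r(x)\subset u^{-1}\bigl(B_{Lr}(u(x))\bigr).
\]
We apply Lebesgue's differentiation theorem to $1_A$ in $X$ and to the density of
$u_\sharp(\meas\res A)$ in $\R^\ell$. For $\meas$-a.e.\ $x\in A$ this gives
\begin{equation}\label{eq:density}
\frac{L^{-\ell}}{w(x)^2}\le\liminf_{r\to0^+}\frac{\meas(B_r(x))}{\omega_\ell r^\ell}
\le\limsup_{r\to0^+}\frac{\meas(B_r(x))}{\omega_\ell r^\ell}\le\frac{L^\ell}{w(x)^2}.
\end{equation}
Letting $L\downarrow1$ along a sequence, we get $\meas(\Reg_\ell\setminus\Reg_\ell^*)=0$.
Thus $\rho$ exists a.e.: it is positive and finite on $\Reg_k^*$, and zero on
$\Reg_\ell^*$ for $\ell<k$.

Next we check that $\mu\ll\meas$. Let $\meas(Z)=0$ and let $U\supset Z$ be open. By the
$5r$-covering lemma there are disjoint balls $B_{r_\alpha}(x_\alpha)\subset U$, with
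centers in $Z\cap X_M$ and radii as small as we like, such that the balls
$B_{5r_\alpha}(x_\alpha)$ cover $Z\cap X_M$. Since $\sum_\alpha r_\alpha^k\le M\meas(U)$
and $\meas(U)$ is arbitrarily small, $\haus^k(Z\cap X_M)=0$. As
$\Reg_k^*\subset\bigcup_MX_M$, it follows that $\mu(Z)=0$.

Finally, by \eqref{eq:volume} and \eqref{eq:density}, every $L$-chart
$A\subset\Reg_k^*$ of dimension $k$ satisfies
$L^{-2k}\mu(A)\le\omega_k\int_A\rho\di\meas\le L^{2k}\mu(A)$. Decomposing a Borel subset
of $\Reg_k^*$ into such charts and letting $L\downarrow1$, we obtain
$\mu=\omega_k\rho\,\meas$.
\end{proof}

From now on all charts have dimension $k$ and are contained in $\Reg_k^*$. The next
lemma takes the place of the two-sided heat kernel bounds.

\begin{lemma}[Comparison of $e_h$ and $\rho_r$]\label{lem:comparison}
Let $E,F\subset X$ be Borel sets and let $h>0$.
\begin{enumerate}
\item[(1)] For every $\delta>0$,
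\[
\int_Ee_h\di\meas\le2\delta^{-k}\int_E\rho_{\delta h}\di\meas+C\delta^2n_h .
\]
\item[(2)] Let $r=\Lambda h$ with $\Lambda:=\sqrt{8C_D}$. If $B_r(x)\subset E$ for all
$x\in F$, then
\[
\int_F\rho_r\di\meas\le C\int_Ee_h\di\meas .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B:=B_{\delta h}(x)$. Then
$\varphi_j(x)^2\le2\bigl((\varphi_j)_B\bigr)^2+2D_{\delta h}\varphi_j(x)$, and Bessel's
inequality for the function $1_B/\meas(B)$ gives
$\sum_j\bigl((\varphi_j)_B\bigr)^2\le1/\meas(B)$. Sum over $j\in I_h$, integrate over
$E$ and use \eqref{eq:osc}.

(2) Fix $x\in X$ and let $\psi:=(r-\dist(x,\cdot))^+$. Then
$\En(\psi)\le\meas(B_r(x))$ and $\|\psi\|^2\ge r^2\meas(B_r(x))/(4C_D)$, so that
$\|\psi-P_h\psi\|^2\le h^2\En(\psi)\le\frac12\|\psi\|^2$. Hence
\[
\tfrac12\|\psi\|^2\le\sum_{j\in I_h}\langle\psi,\varphi_j\rangle^2
\le\|\psi\|^2\,h^{-k}\int_{B_r(x)}e_h\di\meas .
\]
Since $\meas(B_r(y))\le C_D\meas(B_r(x))$ for $y\in B_r(x)$, we deduce that
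\[
\rho_r(x)\le2\Lambda^kC_D\int_{B_r(x)}\frac{e_h(y)}{\meas(B_r(y))}\di\meas(y).
\]
Integrate over $x\in F$ and apply Fubini's theorem.
\end{proof}

We first obtain the sharp lower bound, together with the weak form of Weyl's law
from \cite[Theorem~4.2]{AHT}.

\begin{theorem}[Weak form of Weyl's law]\label{thm:weak}
For every Borel set $E\subset X$,
\begin{equation}\label{eq:lower}
\liminf_{h\to0^+}\int_Ee_h\di\meas\ge c_k\,\mu(E).
\end{equation}
Moreover, $\limsup_{h\to0^+}n_h<+\infty$ if and only if
$\limsup_{r\to0^+}\int_X\rho_r\di\meas<+\infty$.
\end{theorem}

\begin{proof}
On an $L$-chart $(A,u,w)$, Plancherel's theorem and \eqref{eq:sigma} give
\[
\int_Ae_h\di\meas=h^k\sum_{j\in I_h}\|T\varphi_j\|_{L^2(\R^k)}^2
=\frac1{(2\pi)^k}\int_{\R^k}\sigma_h(\xi)\di\xi .
\]
By Fatou's lemma, Corollary~\ref{cor:chart} and \eqref{eq:volume}, the lower limit is at
least $c_kL^{-k}\|w\|^2\ge c_kL^{-2k}\mu(A)$. Decompose $E\cap\Reg_k^*$ into $L$-charts,
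sum, and let $L\downarrow1$ to get \eqref{eq:lower}. The last assertion is
Lemma~\ref{lem:comparison} with $E=F=X$ and with $\delta$ so small that $C\delta^2\le1/2$.
\end{proof}

For the opposite inequality we mollify in the chart, which damps the large frequencies.

\begin{lemma}[Upper bound in a chart]\label{lem:upper}
Assume that $\limsup_{h\to0^+}n_h<+\infty$, and let $(A,u,w)$ be an $L$-chart. Then there
are Borel sets $A_1\subset A_2\subset\cdots\subset A$, covering $\meas$-almost all of $A$,
such that
\[
\limsup_{h\to0^+}\int_{A_M}e_h\di\meas\le c_kL^{2k+2}\mu(A)\qquad\text{for every }M .
\]
\end{lemma}

\begin{proof}
Let $\kappa_r:=1_{B_r(0)}/(\omega_kr^k)$ on $\R^k$. For $f\in L^2$ and $x\in A$ put
\[
S_rf(x):=w(x)\,(\kappa_r*Tf)(u(x))
=w(x)\int_A\kappa_r\bigl(u(x)-u(y)\bigr)\,w(y)f(y)\di\meas(y).
\]
By \eqref{eq:weight}, $\int_A|S_rf|^2\di\meas\le\|\kappa_r*Tf\|_{L^2(\R^k)}^2$. By
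Lebesgue's theorem in $\R^k$, $S_r1\to1$ a.e.\ on $A$ as $r\to0^+$. Since
$A\subset\Reg_k^*$, the sets
\[
A_M:=\bigl\{x\in A:\ S_r1(x)\ge L^{-1}\ \text{ and }\
w(x)^2\meas(B_{Lr}(x))\le M\omega_kr^k\ \text{ for all }r\in(0,1/M)\bigr\}
\]
increase and cover almost all of $A$. They are Borel, because it suffices to test
rational $r$.

Let $x\in A_M$ and $r<1/M$. Only points $y\in B_{Lr}(x)$ contribute to $S_rf(x)$, and
$\int_A\kappa_r(u(x)-u(y))^2w(y)^2\di\meas(y)\le1/(\omega_kr^k)$ by \eqref{eq:weight}. So the
Cauchy--Schwarz inequality gives
\[
\bigl|f(x)S_r1(x)-S_rf(x)\bigr|^2
\le\frac{w(x)^2}{\omega_kr^k}\int_{B_{Lr}(x)}|f(x)-f(y)|^2\di\meas(y)\le M\,D_{Lr}f(x),
\]
whence $L^{-1}|f|\le|S_rf|+(M\,D_{Lr}f)^{1/2}$ on $A_M$. Fix $\delta>0$ and apply this with
$r=\delta h$ to each $\varphi_j$, $j\in I_h$. For small $h$, the triangle inequality in
$L^2(A_M;\R^{I_h})$, Plancherel's theorem and \eqref{eq:osc} yield
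\[
\frac1L\Bigl(\int_{A_M}e_h\di\meas\Bigr)^{1/2}
\le\Bigl(\frac1{(2\pi)^k}\int_{\R^k}|\widehat{\kappa_1}(\delta\xi)|^2\,\sigma_h(\xi)\di\xi\Bigr)^{1/2}
+CL\delta\,(Mn_h)^{1/2}.
\]
The last integrand is dominated by the integrable function
$\|w\|^2|\widehat{\kappa_1}(\delta\xi)|^2$. It is at most $\|w\|^2$, and it tends to zero for
$|\xi|>L$ by Corollary~\ref{cor:chart}. Therefore, as $h\to0^+$, the square of the first term on
the right has upper limit at most $c_kL^k\|w\|^2\le c_kL^{2k}\mu(A)$. Letting $\delta\to0^+$
afterwards proves the lemma.
\end{proof}

We can now prove the criterion, which is \cite[Theorem~4.3]{AHT}.

\begin{theorem}[Criterion for Weyl's law]\label{thm:weyl}
Let $(X,\dist,\meas)$ be a compact $\RCD^*(K,N)$ space, with $K\in\R$ and $N\in(1,+\infty)$,
and let $k$ be the largest integer with $\meas(\Reg_k)>0$. Then \eqref{eq:criterion} holds if and
only if \eqref{eq:weyl} holds.
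\end{theorem}

\begin{proof}
Suppose that \eqref{eq:criterion} holds. Then $\mu(X)<+\infty$ by
Proposition~\ref{prop:density}, $\rho_r\to\rho$ in $L^1$ by Scheff\'e's lemma, and
$\bar n:=\limsup_{h\to0^+}n_h$ is finite by Theorem~\ref{thm:weak}. Fix $L>1$ and cover almost all
of $\Reg_k^*$ by disjoint $L$-charts $A^1,A^2,\dots$ Let $A^\alpha_M$ be the sets given by
Lemma~\ref{lem:upper}, and put $E_M:=X\setminus\bigcup_{\alpha\le M}A^\alpha_M$, so that
$\mu(E_M)\to0$. Using Lemma~\ref{lem:upper} on the sets $A_M^\alpha$ and
Lemma~\ref{lem:comparison}(1) on $E_M$, we get
\[
\bar n\le c_kL^{2k+2}\mu(X)+\frac{2}{\omega_k\delta^k}\,\mu(E_M)+C\delta^2\bar n
\qquad\text{for all }\delta>0 .
\]
Let $M\to\infty$, then $\delta\to0^+$, then $L\downarrow1$. This gives $\bar n\le c_k\mu(X)$, and
\eqref{eq:weyl} follows from \eqref{eq:lower} with $E=X$.

Conversely, suppose that $n_h\to c_k\mu(X)<+\infty$. Then $\rho\in L^1$ by
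Proposition~\ref{prop:density}, and \eqref{eq:lower} with $E=X_M$ gives
\begin{equation}\label{eq:tail}
\limsup_{h\to0^+}\int_{X\setminus X_M}e_h\di\meas\le c_k\,\mu(X\setminus X_M).
\end{equation}
Let $r\le1$ and $F:=\{\rho_r>C_DM\}$. If $x\in F$ and $y\in B_r(x)$, then
$\rho_r(y)\ge\rho_r(x)/C_D>M$. Thus $B_r(x)\subset X\setminus X_M$, and
Lemma~\ref{lem:comparison}(2) shows that
\[
\int_X\rho_r\di\meas\le\int_X\min\{\rho_r,C_DM\}\di\meas
+C\int_{X\setminus X_M}e_{r/\Lambda}\di\meas .
\]
By dominated convergence and \eqref{eq:tail},
\[
\limsup_{r\to0^+}\int_X\rho_r\di\meas\le\int_X\rho\di\meas+C\mu(X\setminus X_M).
\]
The last term tends to zero as $M\to\infty$, because $\mu$ is finite and
$\Reg_k^*\subset\bigcup_MX_M$. Together with Fatou's lemma, this proves \eqref{eq:criterion}.
\end{proof}

\begin{remark}
The curvature condition was used only through the Hilbertian calculus recalled in
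Section~\ref{sec:prelim} and Theorems~\ref{thm:PI} and~\ref{thm:rect}. The proof therefore
applies to any compact infinitesimally Hilbertian space that satisfies \eqref{eq:doubling} and
\eqref{eq:poincare} and has finitely many disjoint Borel sets $\Reg_\ell$ with the properties
listed in Theorem~\ref{thm:rect}.
\end{remark}

\end{document}
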